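\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathscr P}
\newcommand{\cH}{\mathscr H}
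\newcommand{\be}{\mathbf e}
\newcommand{\rest}{{\restriction}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The Calkin algebra for inaccessible $\kappa$]{All automorphisms of the Calkin algebra for inaccessible $\kappa$ can be inner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular cardinal $\kappa$, let $\cQ_\kappa$ be the algebra of bounded
operators on $\ell^2(\kappa)$ modulo the operators of rank less than $\kappa$.
Farah, McKenney and Schimmerling proved that $\cQ_\kappa$ has outer
automorphisms if $2^\kappa=\kappa^+$. Can it have none? We show that it can,
for any strongly inaccessible $\kappa$. No further large cardinal is needed,
$2^\kappa$ can be arbitrarily large, and $\kappa$ can be supercompact. The
forcing is made of trees which split at every node and are pruned only at limit
levels, as in Shelah's parallel of random real forcing.
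\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\noindent\S1\quad Trees pruned at limit levels
\begin{enumerate}
\item[{}] [We define the trees, and a forcing $\bbP$ which adds many of their
branches together with Cohen subsets of $\kappa$.]
\end{enumerate}

\noindent\S2\quad Sealing at a limit level
\begin{enumerate}
\item[{}] [One pruning seals a dense set in many coordinates at once. We deduce
that names are read locally, and a category principle.]
\end{enumerate}

\noindent\S3\quad When is an automorphism inner?
\begin{enumerate}
\item[{}] [In ZFC it suffices to have a local lifting on one sequence of
blocks, provided that coherent families of diagonal unitaries are trivial.]
\end{enumerate}

\noindent\S4\quad The automorphisms in the extension
\begin{enumerate}
\item[{}] [We show that $\bbP$ forces both hypotheses of \S3.]
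\end{enumerate}

\section{Introduction}

\subsection{Aim: for a general audience}
The Calkin algebra consists of the bounded operators on a separable Hilbert
space modulo the compact ones. Brown, Douglas and Fillmore \cite{BDF} asked
whether all its automorphisms are inner, that is, given by conjugation with a
unitary. The answer depends on the axioms of set theory. Phillips and Weaver
\cite{PW} constructed outer automorphisms from the Continuum Hypothesis, and
Farah \cite{Fa1} proved from the Open Colouring Axiom that there are none.

Suppose now that the dimension of the space is an uncountable regular cardinal
$\kappa$. The largest proper ideal then consists of the operators whose range
has dimension less than $\kappa$, and the quotient $\cQ_\kappa$ is the
counterpart of the Calkin algebra. Farah, McKenney and Schimmerling \cite{FMS}
showed that $\cQ_\kappa$ has outer automorphisms when $2^\kappa=\kappa^+$. This
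leaves the problem whether the counterpart of Farah's theorem is consistent.
(His theorem on nonseparable spaces \cite{Fa2} is about a different algebra,
the quotient by the compact operators.) To our knowledge the problem has remained
open. We solve it for strongly inaccessible $\kappa$, that is, when also
$2^\gamma<\kappa$ for all $\gamma<\kappa$.

\begin{theorem}\label{main}
Assume that $\kappa$ is strongly inaccessible, $2^\kappa=\kappa^+$, and
$\mu=\mu^{\kappa^+}$ is an infinite cardinal. There is a
$({<}\kappa)$-directed closed, $\kappa^{++}$-c.c.\ forcing which preserves
cofinalities and forces that $2^\kappa=\mu$ and that every automorphism of
$\cQ_\kappa$ is inner.
\end{theorem}

Section 3 uses no forcing and can be read right after the preliminaries.

\subsection{For set theorists}
We start from Shelah's parallel of random real forcing \cite{Sh17}. Its
conditions are trees which split at every node above the trunk and lose
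branches only at a thin set of limit levels. To bound a name, one goes up to a
level where a maximal antichain has reflected, and discards there the branches
which have not yet entered the antichain. Shelah finds this level by weak
compactness. Cohen and Shelah \cite{CS} work with a diamond sequence instead.

We seal in the same way, with one change: at the sealing level we keep only the
branches which agree with one chosen branch from some point on. This has three
consequences. First, the level is found by closing off, so inaccessibility is
enough. Second, many coordinates can be sealed at one level, since its
cofinality can be taken larger than their number. Third, a condition prescribes
the generic on many blocks up to a small error, and this lets us plant an
arbitrary operator in the generic. We lose the $\kappa^+$-c.c., and so we
iterate by fusion.

The pruned trees show that every automorphism is inner on each block-diagonal
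subalgebra. Cohen subsets of $\kappa$, added alongside, then glue the resulting
unitaries together.

The closest earlier forcing result is commutative. Kellner, Shelah and
T\u anasie \cite{KST} iterate a Silver-like forcing at an inaccessible $\kappa$
and make every automorphism of $\cP(\kappa)/[\kappa]^{<\kappa}$ densely
trivial. We also use the following known ideas.
\begin{itemize}
\item The reduction to block-diagonal subalgebras and coherent families of
diagonal unitaries follows Farah \cite{Fa1}. The analysis of continuous
liftings goes back to Veli\v ckovi\'c \cite{Ve}.
\item Planting sets in a generic in order to obtain a lifting is used by Farah
and Shelah \cite{FS}, and for operators by Ghasemi \cite{Gh}. Kamo \cite{Km}
used Cohen reals to trivialize coherent families.
\item The last clause of the order in Definition \ref{pair}, and the limits it
provides, have a counterpart in Kellner and Shelah \cite{KS}.
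\item Fusion at $\kappa$ is due to Kanamori \cite{Ka}, and iteration along a
partial order to Groszek and Jech \cite{GJ}. Claim \ref{category} is a form of
Shelah's strong properness \cite[Ch.~IX]{Shf}.
\end{itemize}

\subsection{Preliminaries}

\begin{convention}
Throughout, $\kappa$ is strongly inaccessible. \emph{Small} means of size
${<}\kappa$, and \emph{almost all} means all but a small set. In a forcing,
$p\le q$ means that $q$ is stronger. We write $\oplus$ for symmetric difference
and identify sets with their characteristic functions. For a club
$C\subseteq\kappa$ and $\gamma\in C$, let $\gamma^C$ be the next member of $C$.
The \emph{$C$-intervals} are $[0,\min C)$ and the sets $[\gamma,\gamma^C)$.
\end{convention}

\begin{definition}
Let $X$ be a product of at most $\kappa$ small nonempty sets. Its basic open
sets are obtained by fixing a small set of coordinates. A map $F$ on $X$, whose
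values are functions on $\kappa$, is \emph{local} if for every $\alpha<\kappa$
there is a small set of coordinates on which alone $F(x)(\alpha)$ depends. The
\emph{table} of $F$ lists, for each $\alpha$, this set and the way the value
depends on it.
\end{definition}

We identify a local map with its table, so it makes sense in any extension
which adds no small sequences. Compositions of local maps are local. For
$X=\cP(\kappa)^u$ the coordinates are the \emph{bits}
$(\xi,\alpha)\in u\times\kappa$. The Baire category theorem holds: if $\kappa$
closed sets cover $X$, then one of them has interior. (Otherwise avoid them one
at a time, fixing a small set of coordinates at each step.)

Let $\cH=\ell^2(\kappa)$, with basis $\langle\be_\alpha:\alpha<\kappa\rangle$.
Vectors have countable support, so we regard $\cH$ as a subset of $V_\kappa$.
Let $\cB$ be the algebra of bounded operators on $\cH$, let $\cK$ be the ideal
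of those of rank ${<}\kappa$, and let $\cQ=\cQ_\kappa=\cB/\cK$. We write
$S=^*T$ for $S-T\in\cK$, and use the same letter for an operator and its class.
Automorphisms preserve the adjoint. The \emph{columns} of $T$ are the vectors
$T\be_\alpha$, and $P_X$ is the projection onto $\ell^2(X)$.

\begin{definition}
1) For a club $C$, let $\cD[C]$ consist of the operators commuting with
$P_\gamma$ for all $\gamma\in C$.

\noindent 2) For an infinite cardinal $\gamma<\kappa$, let
$B_\gamma=[\gamma,\gamma+\gamma)$ and let $\cB_\gamma$ be the algebra of
bounded operators on $\ell^2(B_\gamma)$. It has size $2^\gamma$.

\noindent 3) For an unbounded set $N\subseteq\kappa$ of infinite cardinals, let
$\cD_N$ consist of the bounded operators $x=\sum_{\gamma\in N}x_\gamma$ with
$x_\gamma\in\cB_\gamma$. Its unit ball $\cX_N$ is the product of the unit balls
of the $\cB_\gamma$.
\end{definition}

\begin{observation}\label{basic}
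1) $T\in\cK$ iff $T\be_\alpha=0$ for almost all $\alpha$.

\noindent 2) Every $T\in\cB$ lies in some $\cD[C]$.

\noindent 3) An element of $\cQ$ which commutes with every $P_X$ has a diagonal
representative.
\end{observation}

\begin{proof}
Parts (1) and (2) hold because $\kappa$ is regular and the columns of $T$ and
$T^*$ have countable support. For (3), suppose that $\kappa$ many columns of
$T$ have a nonzero entry off the diagonal. Choose pairwise distinct
$\alpha_i,\beta_i$ for $i<\kappa$ with
$\langle T\be_{\alpha_i},\be_{\beta_i}\rangle\ne0$, and let
$X=\{\alpha_i:i<\kappa\}$. Then $(1-P_X)TP_X\notin\cK$.
\end{proof}

\section{Trees pruned at limit levels}

\subsection{One tree}

\begin{definition}\label{pair}
1) For a club $C\subseteq\kappa$ of infinite cardinals let
\[\cJ(C)=\{z\subseteq\kappa\setminus\min C:\ |z\cap[\gamma,\gamma^C)|\le\gamma
\text{ for all }\gamma\in C\}.\]
2) A \emph{pair} is $(g,C)$ with $g\subseteq\kappa$ and $C$ as above. We call
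$g$ its \emph{centre}.

\noindent 3) $(g,C)\le(g',C')$ iff
\begin{enumerate}
\item[(a)] $C'\subseteq C$,
\item[(b)] $g\oplus g'\in\cJ(C)$,
\item[(c)] $g\oplus g'$ is disjoint from $[\gamma,\gamma^C)$ for every
$\gamma\in C'$.
\end{enumerate}
\end{definition}

Each $\cJ(C)$ is an ideal, and $C'\subseteq C$ implies
$\cJ(C')\subseteq\cJ(C)$. Hence $\le$ is transitive, and
$(g,C)\le(g',C')$ implies $g'\oplus\cJ(C')\subseteq g\oplus\cJ(C)$. Shrinking
the club and keeping the centre always gives a stronger pair.

\begin{remark}
The initial segments of the members of $g\oplus\cJ(C)$ form a tree with trunk
$g\rest\min C$, in which every later node splits. Branches are lost only at
levels $\delta\in(\gamma,\gamma^C]$ of cofinality ${>}\gamma$, where
$\gamma\in C$. At such a level a branch survives iff it agrees with $g$ on a
final segment of $\delta$. Nothing is pruned at the limit points of $C$.
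\end{remark}

\begin{claim}\label{onelimit}
Let $\{(g_i,C_i):i\in S\}$ be directed, with $C^*=\bigcap_iC_i$ unbounded. Call
$i$ \emph{final at $\alpha$} if
$\sup(C_i\cap(\alpha+1))=\sup(C^*\cap(\alpha+1))$. Then some $i$ is final at
$\alpha$, and all such $i$ give the same value $g_i(\alpha)$. If $g^*(\alpha)$
is this value, then $(g^*,C^*)$ is an upper bound of the family.
\end{claim}

\begin{proof}
Choose $i$ with $\gamma=\sup(C_i\cap(\alpha+1))$ least. Every stronger pair in
the family gives the same $\gamma$. By directedness $\gamma\in C^*$ or
$\gamma=0$, so $i$ is final. If $i$ is final and $j$ is stronger, then
$g_i(\alpha)=g_j(\alpha)$, since either $\alpha<\min C_i$, or
$\alpha\in[\gamma,\gamma^{C_i})$ with $\gamma\in C_j$. So $g^*$ is well
defined.

Now fix any $i$. It is final below $\min C_i$. Given $\gamma\in C_i$, choose
$j$ stronger than $i$ and final at $\gamma$. Then $j$ is final throughout
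$[\gamma,\gamma^{C_i})$, so $g^*=g_j$ there. Thus $g^*\oplus g_i$ has at most
$\gamma$ points in this interval, and none if $\gamma\in C^*$.
\end{proof}

\subsection{Many trees}

\begin{hypothesis}
In the ground model $V$ we have $2^\kappa=\kappa^+$ and $\mu=\mu^{\kappa^+}$.
We fix a well-founded partial order $I$ of size $\mu$ such that the sets
$I(\xi)=\{\zeta:\zeta<_I\xi\}$ are exactly the downward closed subsets of $I$
of size ${\le}\kappa^+$.
\end{hypothesis}

To obtain $I$, start with $\mu$ incomparable points. Then, $\kappa^{++}$ times,
add for each downward closed $J$ of size ${\le}\kappa^+$ a new point whose set
of predecessors is $J$. Below, $J$ always denotes a downward closed subset of
$I$.

\begin{definition}
1) A \emph{system} is a sequence
$p=\langle(g^p_\xi,C^p_\xi):\xi\in u_p\rangle$, where $u_p\subseteq I$ has size
${\le}\kappa$, each $C^p_\xi$ is a club of infinite cardinals, and $g^p_\xi$ is
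a local map from $\cP(\kappa)^{u_p\cap I(\xi)}$ to $\cP(\kappa)$. We apply such
maps to longer tuples by restricting them.

\noindent 2) The \emph{parameters} of $\bar x\in\cP(\kappa)^{u_p}$ are the sets
$z^p_\xi(\bar x)=x_\xi\oplus g^p_\xi(\bar x)$. The \emph{body} $[p]$ is the set
of $\bar x$ with $z^p_\xi(\bar x)\in\cJ(C^p_\xi)$ for all $\xi\in u_p$.

\noindent 3) $p\le p'$ iff $u_p\subseteq u_{p'}$ and for every $\xi\in u_p$ the
following \emph{clause at $\xi$} holds:
\[(g^p_\xi(\bar x),C^p_\xi)\le(g^{p'}_\xi(\bar x),C^{p'}_\xi)
\quad\text{for all }\bar x\in[p'].\]
4) A \emph{window} for $p$ is a pair $(w,\beta)$ with $w\subseteq u_p$ small
and nonempty and $\beta\in\bigcap_{\xi\in w}C^p_\xi$. A \emph{state} in this
window is $\sigma=\langle\sigma_\xi:\xi\in w\rangle$ with
$\sigma_\xi\subseteq\beta$ and $\sigma_\xi\in\cJ(C^p_\xi)$. The \emph{cone}
$p^{[\sigma]}$ is obtained by replacing $p(\xi)$ with
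$(g^p_\xi\oplus\sigma_\xi,C^p_\xi\setminus\beta)$ for $\xi\in w$.
\end{definition}

\begin{observation}\label{systems}
1) The passage from $\bar x$ to its parameters is a local bijection with local
inverse, and it commutes with restriction to $J$. It maps $[p]$ onto
$\prod_\xi\cJ(C^p_\xi)$. So $[p]\neq\emptyset$, and $[p\rest J]$ is the
projection of $[p]$.

\noindent 2) If $p\le p'$, then $[p']$ projects into $[p]$. So $\le$ is
transitive. In the clause at $\xi$ it suffices to consider
$\bar x\in[p'\rest I(\xi)]$.

\noindent 3) A window has a small set of states. We have $p\le p^{[\sigma]}$,
and $[p^{[\sigma]}]$ consists of the $\bar x\in[p]$ with
$z^p_\xi(\bar x)\cap\beta=\sigma_\xi$ for $\xi\in w$. These sets form a base of
$[p]$.

\noindent 4) Consider an extension which adds no small sequences. Every new
point of $[p]$ agrees with some old point of $[p]$ on any given small set of
bits. Hence a property which depends on a small set of bits and holds on all of
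$[p]$ continues to do so. In particular the clauses of $\le$ are absolute.
\end{observation}

\begin{proof}
For (1), solve $x_\xi=z_\xi\oplus g^p_\xi(\bar x)$ by recursion on $\xi$.
Locality follows by induction, as $\kappa$ is regular. Parts (2) and (3) follow
from (1) and Definition \ref{pair}. For (4), keep the parameters on a
sufficiently large small set of bits and replace them by $0$ elsewhere.
\end{proof}

For $a\subseteq I$, let $\bbC_a$ be the set of small partial functions from
$a\times\kappa$ to $2$, and let $\bbC=\bbC_I$. This forcing is
$\kappa^+$-c.c. Its generic function is denoted by $H$, and $c\rest a$
abbreviates $c\rest(a\times\kappa)$. A $\bbC_a$-name for a local map always
means a nice name: for each $\alpha$, a maximal antichain with an entry of the
table attached to each member. Such a name has size ${\le}\kappa$.

\begin{definition}
1) A \emph{term} is a sequence
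$\dot p=\langle(\dot g^p_\xi,C^p_\xi):\xi\in u_p\rangle\in V$ which names a
system, where each $\dot g^p_\xi$ is a $\bbC_{I(\xi)}$-name. Its domain and
clubs are objects of $V$, so its windows, states and cones are defined in $V$.
We write $p$ for its value in $V[H]$.

\noindent 2) $\bbP$ is the set of pairs $(c,\dot p)$ with $c\in\bbC$ and
$\dot p$ a term. We let $(c,\dot p)\le(c',\dot p')$ iff $c\subseteq c'$ and
$c'\Vdash\dot p\le\dot p'$. Between terms alone, $\dot p\le\dot p'$ means that
this is forced by the empty condition.

\noindent 3) For $q=(c,\dot p)$ let $q\rest J=(c\rest J,\dot p\rest J)$, and
let $\bbP_J=\{q\rest J:q\in\bbP\}$.
\end{definition}

By \ref{systems}(2),(4), the truth of a clause at $\xi$ depends only on
$H\rest I(\xi)$. Therefore:
\begin{enumerate}
\item[$(\boxplus)$] if $c$ forces the clause at $\xi$ of $\dot p\le\dot p'$,
then so does $c\rest I(\xi)$.
\end{enumerate}

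\begin{claim}\label{forcing}
1) Let $\{(c_i,\dot p_i):i\in S\}$ be directed, $|S|\le\kappa$, and
$c=\bigcup_ic_i\in\bbC$. Suppose that for each $\xi$ the intersection $C^*_\xi$
of the clubs at $\xi$ is unbounded. Then there is an upper bound
$(c,\dot p^*)$ with clubs $C^*_\xi$, in which each bit of each centre is copied
from some $\dot p_i$. In particular $\bbP$ is $({<}\kappa)$-directed closed.

\noindent 2) If $q\rest J\le r\in\bbP_J$, then replacing $q\rest J$ by $r$ in
$q$ gives a condition above both. So $\bbP_J$ is a complete subforcing of
$\bbP$.

\noindent 3) $\bbP$ satisfies the $\kappa^{++}$-c.c.

\noindent 4) A generic $G\subseteq\bbP$ determines $H$ and a sequence
$\bar X=\langle X_\xi:\xi\in I\rangle$ of subsets of $\kappa$ such that
$\bar X\rest u_p\in[p]$ whenever $(c,\dot p)\in G$.

\noindent 5) If $(c,\dot p)\in G$ and $(w,\beta)$ is a window for $\dot p$,
then $(c,\dot p^{[\sigma]})\in G$ for the state
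$\sigma=\langle z^p_\xi(\bar X)\cap\beta:\xi\in w\rangle$.
\end{claim}

\begin{proof}
1) Finality in \ref{onelimit} depends only on the clubs. So for each bit
$(\xi,\alpha)$ we can choose in $V$ a final index and copy the corresponding
entry of the table. Work in $V[H]$ with $c\subseteq H$, and prove the clauses
at $\xi$ by induction on $\xi$. If $\bar x\in[p^*]$, then by the induction
hypothesis $\bar x$ projects into every $[p_i\rest I(\xi)]$. So the pairs
$(g^{p_i}_\xi(\bar x),C^{p_i}_\xi)$ are directed, and \ref{onelimit} applies.

2) The first assertion follows from the definition of the order. By
$(\boxplus)$, restriction to $J$ preserves the order.

3) Among $\kappa^{++}$ conditions, find $\kappa^{++}$ whose sets of indices
(from $u_p$ and from the domain of $c$) form a $\Delta$-system. Let $J$ be the
downward closure of the root. Then $|\bbP_J|\le(\kappa^+)^\kappa=\kappa^+$, so
two of the conditions have the same restriction to $J$. Their union is a common
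extension.

4) Let $a$ be a small set of bits. We can enlarge the domain of a term, pass to
a cone and extend the Cohen part. So densely many $(c,\dot p)$ have $c$ forcing
that $\bar x\rest a$ takes one given value throughout $[p]$. These values
cohere along $G$ and define $\bar X$. Membership in $[p]$ is a conjunction of
statements about small sets of bits, so $\bar X\rest u_p\in[p]$.

5) Choose $(d,\dot r)\in G$ above $(c,\dot p)$ such that
$\min C^r_\xi\ge\beta$ for $\xi\in w$, and $d$ forces
$z^p_\xi(\bar x)\cap\beta=\sigma_\xi$ for all $\bar x\in[r]$ and $\xi\in w$. On
$[r]$, the centre $g^r_\xi$ agrees below $\beta$ with $x_\xi$, hence with
$g^p_\xi\oplus\sigma_\xi$. So $(c,\dot p^{[\sigma]})\le(d,\dot r)$.
\end{proof}

Thus $\bbP$ adds no small sequences, $\kappa$ stays inaccessible, and $\cH$ and
the $\cB_\gamma$ do not change.

\section{Sealing at a limit level}

\subsection{Reading names}

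\begin{definition}
1) $\dot p\le_{w,\delta}\dot p'$ means that $\dot p\le\dot p'$, that
$(w,\delta)$ is a window for $\dot p$, and that
$C^p_\xi\cap(\delta+1)=C^{p'}_\xi\cap(\delta+1)$ for $\xi\in w$.

\noindent 2) A term $\dot r$ is a \emph{small change} of $\dot p$ if
$u_r=u_p$ and there is a small set of bits $a$ such that for
$(\xi,\alpha)\notin a$ the clubs $C^r_\xi,C^p_\xi$ agree at $\alpha$, and it is
forced that $g^r_\xi(\bar x)(\alpha)=g^p_\xi(\bar x)(\alpha)$ for all $\bar x$.

\noindent 3) For $q=(c,\dot p)$, let $\bbP[q]$ be the set of
$(d,\dot r)\ge q$ with $\dot r$ a small change of $\dot p$.
\end{definition}

In the next two claims, $\bbR$ is either $\bbP$ or some $\bbP[q]$.

\begin{cc}\label{seal}
Let $D\subseteq\bbR$ be dense open, $(c,\dot p)\in\bbR$, and let $(w,\delta)$
be a window for $\dot p$. Then there are $c^*\supseteq c$, a term
$\dot p^*\ge_{w,\delta}\dot p$ with $(c,\dot p^*)\in\bbR$, and a window
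$(w,\beta^*)$ for $\dot p^*$, such that $(c^*,(\dot p^*)^{[\sigma]})\in D$ for
every state $\sigma$ in this window.
\end{cc}

\begin{proof}
Call $\dot r\ge_{w,\delta}\dot p$ \emph{aligned at $\beta$} if $\beta$ is the
successor of $\delta$ in $C^r_\xi$ for every $\xi\in w$. Its states and cones
are then taken in the window $(w,\beta)$. Deleting a bounded interval from the
clubs at $w$ turns $\dot p$ into an aligned term. This operation, and all those
used below, lead from small changes to small changes. So we stay in $\bbR$.

\begin{enumerate}
\item[$(*)_1$] Let $\dot r\le_{w,\delta}\dot r'$ be aligned at $\beta$ and
$\beta'$. The states of $\dot r$ are the states of $\dot r'$ whose entries are
contained in $\beta$, and for these $\dot r^{[\sigma]}\le(\dot r')^{[\sigma]}$.
\end{enumerate}
[Why? Being a state means that $\sigma_\xi\cap\delta\in\cJ(C^p_\xi)$ and
$|\sigma_\xi\setminus\delta|\le\delta$. By \ref{pair}(3)(b),(c), the centres of
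$r$ and $r'$ at $\xi\in w$ agree below $\beta$ on $[r']$.]

\begin{enumerate}
\item[$(*)_2$] A $\le_{w,\delta}$-increasing sequence of aligned terms, of
length ${<}\kappa$, has a $\le_{w,\delta}$-upper bound aligned at the supremum
of their levels.
\end{enumerate}
[Why? By \ref{forcing}(1), as clubs are closed.]

\begin{enumerate}
\item[$(*)_3$] Let $(d,\dot r)\in\bbR$, with $\dot r$ aligned at $\beta$, and
let $\sigma$ be a state of $\dot r$. Then there are $d'\supseteq d$ and
$\dot r'\ge_{w,\delta}\dot r$, aligned at some $\beta'>\beta$, with
$(d',(\dot r')^{[\sigma]})\in D$.
\end{enumerate}

To prove $(*)_3$, choose $(d',\dot s)\in D$ above $(d,\dot r^{[\sigma]})$.
Shrinking clubs, we may assume that $\min C^s_\xi=\beta'>\beta$ for all
$\xi\in w$. Put $\sigma_\xi=\emptyset$ for $\xi\notin w$. The term $\dot r'$ has
domain $u_s$ and clubs
\[C^{r'}_\xi=(C^r_\xi\cap(\delta+1))\cup C^s_\xi\ \text{ for }\xi\in w,\qquad
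C^{r'}_\xi=C^s_\xi\ \text{ for }\xi\notin w.\]
Say that $\bar x$ \emph{passes at $\xi$} if $d'\rest I(\xi)\subseteq H$ and
$x_\zeta\cap\beta'=g^s_\zeta(\bar x)\cap\beta'$ for all
$\zeta\in w\cap I(\xi)$. This depends only on $H\rest I(\xi)$ and on a small
set of bits over $I(\xi)$. Let
\[g^{r'}_\xi(\bar x)=\begin{cases}
g^s_\xi(\bar x)\oplus\sigma_\xi&\text{if $\bar x$ passes at $\xi$, or }\xi\notin u_r,\\
g^r_\xi(\bar x)&\text{otherwise.}\end{cases}\]

We check that $r\le r'$ for every $H$. Let $\bar x\in[r']$ and $\xi\in u_r$. If
$\bar x$ does not pass at $\xi$, then only the club has changed. Suppose it
passes at $\xi$. Then it passes at every $\zeta<_I\xi$. For such $\zeta$ in
$w$, the set $x_\zeta\oplus g^s_\zeta(\bar x)$ is empty below $\beta'$ and
agrees with $z^{r'}_\zeta(\bar x)$ from $\beta'$ on. For the other $\zeta$ the
two sets are equal. So $\bar x$ projects into $[s\rest I(\xi)]$. By
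$(\boxplus)$, the clause at $\xi$ of $r^{[\sigma]}\le s$ applies to $\bar x$.
For $\xi\notin w$ this is what we need. For $\xi\in w$ it says that
$g^r_\xi(\bar x)\oplus g^{r'}_\xi(\bar x)$ lies in
$\cJ(C^r_\xi\setminus\beta)$ and misses the $C^r_\xi$-intervals which start in
$C^s_\xi$. Being empty below $\beta$, it also misses those which start at or
below $\delta$. So $r\le r'$.

Now suppose $d'\subseteq H$ and $\bar x\in[(r')^{[\sigma]}]$. By induction on
$\xi$, the point $\bar x$ passes everywhere. Indeed, if it passes at
$\zeta\in w$, then below $\beta'$ we have
$x_\zeta=g^{r'}_\zeta(\bar x)\oplus\sigma_\zeta=g^s_\zeta(\bar x)$. So on its
body $(r')^{[\sigma]}$ has the same centres and clubs as $s$. Hence
$(d',\dot s)\le(d',(\dot r')^{[\sigma]})$, and $(*)_3$ follows.

A \emph{round} starts with an aligned term, lists its states, and applies
$(*)_3$ to each of them in turn. At limits we use $(*)_2$ and take the union of
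the Cohen conditions. By $(*)_1$ the listed states remain states, and a cone
which has been put into $D$ stays in $D$.

Let $\theta<\kappa$ be regular and larger than $\delta$ and $|w|$. Perform
$\theta$ rounds in succession, again using $(*)_2$ at limits. Let
$(c^*,\dot p^*)$ be the result. It is aligned at some $\beta^*$ of cofinality
$\theta$. Here the pruning at level $\beta^*$ takes effect. If $\sigma$ is a
state of $\dot p^*$, then $\bigcup_{\xi\in w}\sigma_\xi\setminus\delta$ has
size ${<}\theta$ and so is bounded in $\beta^*$. By $(*)_1$, $\sigma$ was
listed in some round, and $(c^*,(\dot p^*)^{[\sigma]})\in D$.
\end{proof}

\begin{claim}\label{fusion}
Let $(c,\dot p)\in\bbR$ with $u_p\ne\emptyset$, and let $D_i\subseteq\bbR$ be
dense open for $i<\kappa$. There is a term $\dot p^*\ge\dot p$ with the
following property. For every $i$ and every $\bbC$-generic $H\supseteq c$,
there are $d\subseteq H$, a term $\dot p'\le\dot p^*$ and a window for
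$\dot p'$ such that $(d,(\dot p')^{[\sigma]})\in D_i$ for all states $\sigma$
in the window. In particular $(c,\dot p^*)$ forces that $G$ meets every $D_i$.
\end{claim}

\begin{proof}
We choose terms $\dot p_j$ with windows $(w_j,\delta_j)$ for $j<\kappa$. We
require that $\dot p_0=\dot p$, that the $w_j$ and $\delta_j$ increase
continuously, the $\delta_j$ strictly, and that
$\dot p_j\le_{w_j,\delta_j}\dot p_k$ for $j<k$.

At step $j$ we treat a pair $(i,d)$ with $d\supseteq c$. Claim \ref{seal},
applied to $D_i$, $(d,\dot p_j)$ and $(w_j,\delta_j)$, gives $\dot p_{j+1}$ and
a Cohen condition $d^*\supseteq d$. At a limit $k$ we use \ref{forcing}(1). If
$\xi\in w_j$ and $j\le j'<k$, then $\delta_{j'}$ belongs to all the clubs at
$\xi$, so $(w_k,\delta_k)$ is again a window.

Since $\kappa^{<\kappa}=\kappa$, bookkeeping ensures two things. First,
$\bigcup_jw_j=\bigcup_ju_{p_j}$. Second, if $a$ is the set of indices occurring
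in $c$ or in some $d^*$, then every pair $(i,d)$ with $c\subseteq d\in\bbC_a$
is treated. By the first, the intersection of the clubs at each $\xi$ is
unbounded, so \ref{forcing}(1) gives an upper bound $\dot p^*$. By the second,
for each $i$ the corresponding conditions $d^*$ are predense above $c$. The
last assertion follows from \ref{forcing}(5).
\end{proof}

\begin{definition}
Let $\dot Y$ be a $\bbP$-name for a function from $\kappa$ to $V$. We say that
$q=(c,\dot p)$ \emph{reads $\dot Y$ by $\dot F$} if $\dot F$ is a $\bbC$-name
for a local map on $\cP(\kappa)^{u_p}$ and $q\Vdash\dot Y=\dot F(\bar X)$.
\end{definition}

\begin{conclusion}\label{read}
Every such name is read by a dense set of conditions. The forcing $\bbP$
preserves cofinalities and forces $2^\kappa=\mu$.
\end{conclusion}

\begin{proof}
Apply \ref{fusion} with $\bbR=\bbP$ and $D_i$ the set of conditions deciding
$\dot Y(i)$. Given $H$, the value $Y(i)$ is determined by the state in
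\ref{forcing}(5), hence by a small set of bits of $\bar X$. In particular the
range of $Y$ is covered by a set in $V$ of size $\kappa$. With
\ref{forcing}(1),(3), this shows that cofinalities are preserved. There are
$\mu^\kappa=\mu$ names $\dot F$ for local maps into $\cP(\kappa)$, and $H$
provides $\mu$ distinct subsets of $\kappa$.
\end{proof}

\subsection{A category principle}

\begin{claim}\label{category}
Let $q=(c,\dot p)$ with $u_p\ne\emptyset$, and let $\dot F$ be a $\bbC$-name
for a local map from $\cP(\kappa)^{u_p}$ to $\cP(\kappa)$. Suppose that $q$
forces $\dot F(\bar X)$ to be bounded. Then there are $c'\supseteq c$, a cone
$\dot p'$ of $\dot p$ and $\ve<\kappa$ such that $c'$ forces
$F(\bar x)\subseteq\ve$ for all $\bar x\in[p']$.
\end{claim}

\begin{proof}
Suppose not. Then $c$ forces that for every $\ve$ the points $\bar x$ with
$F(\bar x)\not\subseteq\ve$ are dense in $[p]$. Let $D_\ve$ be the set of
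conditions in $\bbP[q]$ which force $\dot F(\bar X)\not\subseteq\ve$. By
\ref{fusion} it suffices to show that each $D_\ve$ is dense in $\bbP[q]$, for
then some extension of $q$ forces $\dot F(\bar X)$ to be unbounded.

Let $(d,\dot r)\in\bbP[q]$ and $d\subseteq H$. Choose a window $(w,\beta)$ for
$\dot r$ such that $w\times\beta$ contains the bits at which $\dot r$ differs
from $\dot p$. A point $\bar x\in[p]$ lies in $[r]$ iff
$z^r_\xi(\bar x)\cap\beta\in\cJ(C^r_\xi)$ for all $\xi\in w$. So $[r]$ is a
nonempty open subset of $[p]$, and it contains a point $\bar x$ with some
$\alpha\in F(\bar x)\setminus\ve$. By locality there is a cone $r'$ of $r$ such
that $\alpha\in F(\bar x)$ for all $\bar x\in[r']$. If $d'\supseteq d$ forces
this, then $(d',\dot r')\in D_\ve$.
\end{proof}

We shall apply this over a submodel of size $\kappa^+$. Let $\chi$ be large and
regular, and let $M\prec H(\chi)$ have size $\kappa^+$, be closed under
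$\kappa$-sequences and contain $I$ and $\bbP$. Then $\kappa^+\subseteq M$, the
set $J=M\cap I$ is downward closed, and $\bbP_J=\bbP\cap M$. For generic $G$,
the filter $G\cap M$ is $\bbP_J$-generic over $V$, and
$M[G]\prec H(\chi)^{V[G]}$. By elementarity, a name in $M$ for a function from
$\kappa$ to $V_\kappa$ is read by densely many conditions of $\bbP_J$, by maps
which involve only indices from $J$.

\begin{hypothesis}\label{setting}
Let $M$ and $J$ be as above.
\begin{enumerate}
\item[(a)] $\xi\in I$ satisfies $I(\xi)=J$.
\item[(b)] $\dot Y$ names a function from $\kappa$ to $V_\kappa$, and
$q=(c,\dot p)$ reads $\dot Y$ by $\dot F$. Also $\xi\in u_p$, and
$v=u_p\setminus J$.
\item[(c)] $b\subseteq I\setminus J$ has size ${\le}\kappa$ and contains $\xi$
and all Cohen indices outside $J$ which occur in $q$ or $\dot F$. We let
$\bbD=\{d\in\bbC_b:c\rest b\subseteq d\}$.
\item[(d)] $C'\subseteq C^p_\xi$ is a club in $V$, and
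$B=\bigcup\{B_\gamma:\gamma\in C^p_\xi\setminus C'\}$.
\item[(e)] $K$ is the set of $\bar z\in\prod_{\zeta\in v}\cJ(C^p_\zeta)$ with
$z_\xi\in\cJ(C')$. A \emph{box} is a pair $(d,S)$ with $d\in\bbD$ and $S$ a
nonempty basic open subset of $K$. A \emph{sub-box} has larger $d$ and smaller
$S$. There are $\kappa$ boxes.
\item[(f)] $G\subseteq\bbP$ is generic and contains $q\rest J$. It need not
contain $q$.
\end{enumerate}
\end{hypothesis}

By \ref{systems}(1), $F(\bar x)$ is a local function $F'$ of $\bar x\rest J$
and of the parameters $\bar z=\langle z^p_\zeta(\bar x):\zeta\in v\rangle$. Fix
a $\bbC_{J\cup b}$-name $\dot F'$ for this function.

\begin{definition}
In $V[G]$, say that $d\in\bbD$ \emph{settles} $\alpha$ if for some small
$c'\subseteq H\rest J$ the condition $c'\cup d$ decides entry $\alpha$ of the
table of $\dot F'$. In this case let $\Theta_d(\bar z)(\alpha)$ be the value of
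that entry at $(\bar X\rest J,\bar z)$.
\end{definition}

\begin{observation}\label{theta}
1) The conditions which settle $\alpha$ are dense and open in $\bbD$. The value
$\Theta_d(\bar z)(\alpha)$ does not change when $d$ is extended, and it depends
on a small set of bits of $\bar z$.

\noindent 2) If $d$ settles $\alpha$ and $\bar z\in K$, then some extension of
$q$ whose Cohen part includes $d$ forces $\dot Y(\alpha)$ to equal
$\Theta_d(\bar z)(\alpha)$.

\noindent 3) After $v\cup b$ is identified with a subset of $\kappa$, the
objects $\bbD$, $K$ and $\Theta$ belong to $M[G]$.
\end{observation}

\begin{proof}
Part (1) holds because $H\rest J$ is generic. For (2), take $r\in G\cap\bbP_J$
above $q\rest J$ which includes $c'$ and decides the relevant bits of
$\bar X\rest J$. Combine it with $q$ and $d$, and pass to a cone on $v$ which
fixes the relevant bits of $\bar z$. For (3), after the renaming $\bbD$, the
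clubs and $\dot F'$ are built from at most $\kappa$ members of $J\cup V_\kappa$.
So they lie in $M$, and $\Theta$ is computed from them and $G$.
\end{proof}

For $t\subseteq\kappa$, let $\bar z\oplus t$ result from $\bar z$ by replacing
$z_\xi$ with $z_\xi\oplus t$.

\begin{claim}\label{transfer}
Assume \ref{setting}. Let $\dot t,\dot R\in M$ be names for subsets of $B$ and
of $\kappa\times V_\kappa$ respectively. Suppose that $q$ forces:
\[\text{if }z^p_\xi(\bar X)\oplus\dot t\in\cJ(C'),\text{ then }
(\alpha,\dot Y(\alpha))\in\dot R\text{ for almost all }\alpha.\]
Then in $V[G]$ every box has a sub-box $(d,S)$ for which there is $\ve<\kappa$
with
\[(\alpha,\Theta_{d'}(\bar z\oplus t)(\alpha))\in R\]
whenever $\alpha\ge\ve$, $\bar z\in S$, and $d'\supseteq d$ settles $\alpha$.
\end{claim}

\begin{proof}
Boxes are coded in $V$. Fix a box $(d_0,S_0)$ and $r\ge q\rest J$ in $\bbP_J$.
It suffices to find an extension of $r$ in $\bbP_J$ which forces the conclusion
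for this box. We may assume that $r$ reads $\dot t$ by $\dot F_t$ and $\dot R$
by $\dot F_R$, where these maps involve only $J$ and all values of $F_t$ are
subsets of $B$.

In $q$, replace $q\rest J$ by $r$, add $d_0$ to the Cohen part, and replace the
entry at $\xi$ by $(\dot g^p_\xi\oplus\dot F_t,C')$. The result
$q'=(c',\dot p')$ is a condition because $I(\xi)=J$. It extends $q$ because
each $B_\gamma$ in $B$ has size $\gamma$ and lies in a $C^p_\xi$-interval which
starts at $\gamma\notin C'$.

The points of $[p']$ correspond to pairs $(\bar y,\bar z)$ with
$\bar y\in[p'\rest J]$ and $\bar z\in K$, where $\bar z$ lists the
$p'$-parameters on $v$. The $p$-parameters of the same point are
$\bar z\oplus F_t(\bar y)$. So $q'$ forces
$z^p_\xi(\bar X)\oplus\dot t\in\cJ(C')$. Consider
\[E(\bar x)=\{\alpha:(\alpha,F(\bar x)(\alpha))\notin F_R(\bar x)\}.\]
This map is local, since $F(\bar x)(\alpha)$ has a small set of possible
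values. By the assumption, $q'$ forces $E(\bar X)$ to be bounded.

Pass to a cone of $\dot p'$ on $v$ on which $\bar z\in S_0$, and apply
\ref{category}. We obtain $q''=(c'',\dot p'')\ge q'$ and $\ve$ such that $c''$
forces $E(\bar x)\subseteq\ve$ on $[p'']$. Moreover $[p'']$ corresponds to
$[p''\rest J]\times S$ for a basic open $S\subseteq S_0$. Let $d=c''\rest b$.
We show that $q''\rest J$ forces that $(d,S)$ and $\ve$ are as required.

Suppose $q''\rest J\in G$, and let $\alpha,\bar z,d'$ be as in the statement.
Change $H$ on a small set of bits outside $J$ so that it includes $c''\cup d'$.
The result is generic and generates the same model $V[H]$. Evaluate the names
by it. The point corresponding to $(\bar X\rest J,\bar z)$ lies in $[p'']$, so
by \ref{systems}(4) its value under $E$ does not contain $\alpha$. At this
point $F_t$ gives $t$, $F_R$ gives $R$, and entry $\alpha$ of $F$ gives
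$\Theta_{d'}(\bar z\oplus t)(\alpha)$.
\end{proof}

\section{When is an automorphism inner?}

This section is in ZFC. Let $\Phi$ be an automorphism of $\cQ$, and choose for
each $T\in\cB$ a representative $\Phi_*(T)\in\cB$ of $\Phi(T)$.

\subsection{From one sequence of blocks to all}

\begin{definition}
A \emph{local lifting of $\Phi$ on $N$} is a local map
$L:\cX_N\to{}^\kappa\cH$ such that for every $x\in\cX_N$ we have
$L(x)(\alpha)=\Phi_*(x)\be_\alpha$ for almost all $\alpha$.
\end{definition}

\begin{claim}\label{intertwine}
If $\Phi$ has a local lifting on $N$, then there are an unbounded
$N'\subseteq N$ and $v\in\cB$ such that $v^*v$ is the unit of $\cD_{N'}$ and
$\Phi_*(x)v=^*vx$ for all $x\in\cD_{N'}$.
\end{claim}

\begin{proof}
\emph{Step 1: an additive lifting.} For $\ve<\kappa$ consider the set of
$(x,y)\in\cX_N^2$ such that $2L(\frac{x+y}2)$ and $L(x)+L(y)$ agree from $\ve$
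on. These sets are closed and cover $\cX_N^2$. So one of them contains all
pairs extending certain initial segments $s,s'$ of a common length $\gamma_0$.
Replace $N$ by $N\setminus\gamma_0$. For $x\in\cX_N$ put
\[a(x)=L(s+x)-L(s),\quad a'(x)=L(s'+x)-L(s'),\quad
k(x)=L(\tfrac{s+s'}2+x)-L(\tfrac{s+s'}2),\]
with the values below $\ve$ replaced by $0$. Then
$2k(\frac{x+y}2)=a(x)+a'(y)$. Putting each variable equal to $0$ in turn, and
then $x=y$, gives $a=a'=k$ and $a(x)=2a(x/2)$. So $\ell(x)=2^na(2^{-n}x)$, for
$n$ large, is a well-defined additive map on $\cD_N$. As $s\in\cK$, we still
have $\ell(x)(\alpha)=\Phi_*(x)\be_\alpha$ for almost all $\alpha$.

\begin{enumerate}
\item[$(*)_1$] For each $\delta<\kappa$ there is $\delta'\in(\delta,\kappa)$
such that:
\begin{enumerate}
\item[(i)] if $x_\gamma=0$ for all $\gamma<\delta'$, then $\ell(x)$ vanishes
below $\delta$;
\item[(ii)] if $x_\gamma=0$ for all $\gamma\ge\delta$, then $\ell(x)$ vanishes
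from $\delta'$ on.
\end{enumerate}
\end{enumerate}
[Why? Clause (i) is locality. In (ii) the set of such $x$ is small, and each of
them lies in $\cK$.]

\begin{enumerate}
\item[$(*)_2$] Let $N_1\subseteq N$ be unbounded, and let $R_\gamma$ for
$\gamma\in N_1$ be bounded sets such that each $\delta<\kappa$ is disjoint from
almost all of them. Then there is an unbounded $N_2\subseteq N_1$ such that the
$R_\gamma$ for $\gamma\in N_2$ are disjoint, and $\ell(x)$ agrees with
$\ell(x_\gamma)$ on $R_\gamma$ for all $x\in\cD_{N_2}$ and $\gamma\in N_2$.
\end{enumerate}
[Why? Choose the members of $N_2$ in increasing order. If $\delta$ bounds the
earlier members and their sets $R$, take the next $\gamma\ge\delta'$ with
$R_\gamma\cap\delta'=\emptyset$. Split $x$ into its parts below, at and above
$\gamma$, and use additivity and $(*)_1$.]

\medskip\noindent
\emph{Step 2: $\ell(P_{\{\gamma\}})\ne0$ for unboundedly many $\gamma\in N$.}
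Otherwise we may assume that $\ell(P_{\{\gamma\}})=0$ for all $\gamma\in N$.
Since $\Phi_*(P_N)\notin\cK$, it has unboundedly many nonzero columns. By
$(*)_1$ choose an increasing continuous sequence
$\langle\delta_i:i<\kappa\rangle$ and ordinals $\beta_i$ with
\[\delta_i'\le\beta_i,\qquad(\beta_i+1)'\le\delta_{i+1},\qquad
\Phi_*(P_N)\be_{\beta_i}\ne0.\]
Let $Z=\{\beta_i:i<\kappa\}$, and let $T$ represent $\Phi^{-1}(P_Z)$. Then
$\Phi(P_N)P_Z\ne0$ in $\cQ$, so $P_NT\notin\cK$. Hence $T^*\be_\gamma\neq0$ for
unboundedly many $\gamma\in N$. Choose an unbounded set $X$ of such $\gamma$,
with at most one member in each $[\delta_i,\delta_{i+1})$. Then
$P_XT\notin\cK$, so $\Phi_*(P_X)\be_{\beta_i}\ne0$ for unboundedly many $i$.
But for almost all $i$ this vector equals
\[\ell(P_X)(\beta_i)=\ell(P_{X\cap[\delta_i,\delta_{i+1})})(\beta_i)=0,\]
a contradiction.

\medskip\noindent
\emph{Step 3: separating the blocks.} Let $R_\gamma$ consist of all $\alpha$
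such that $\ell(y)(\alpha)\ne0$ for some $y\in\cB_\gamma$, together with the
supports of all these vectors. It is a bounded set. We claim that each
$\delta<\kappa$ is disjoint from almost all $R_\gamma$.

If not, then by $(*)_1$(i) there are, for unboundedly many $\gamma$, a
contraction $y_\gamma\in\cB_\gamma$ and an ordinal $\alpha_\gamma$ with
$P_\delta\ell(y_\gamma)(\alpha_\gamma)\ne0$. By $(*)_1$(i) again, the
$\alpha_\gamma$ tend to $\kappa$. Thin out by $(*)_2$, applied to the sets
$\{\alpha_\gamma\}$, and let $x=\sum y_\gamma$. Then $P_\delta\Phi_*(x)$ has
unboundedly many nonzero columns, although it lies in $\cK$.

So we can apply $(*)_2$ to the sets $R_\gamma$, with $N_1$ the set given by
Step 2. Let $N_2$ be the result.
\begin{enumerate}
\item[$(*)_3$] If $x\in\cD_{N_2}$, then for almost all $\gamma\in N_2$ the
space $\ell^2(R_\gamma)$ is invariant under $\Phi_*(x)$, and the restriction to
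it has columns $\ell(x_\gamma)(\alpha)$, for $\alpha\in R_\gamma$.
\end{enumerate}

\medskip\noindent
\emph{Step 4: the isometries.} For $y\in\cB_\gamma$ let $\phi_\gamma(y)$ be the
matrix with columns $\ell(y)(\alpha)$, for $\alpha\in R_\gamma$. The map
$\phi_\gamma$ is additive. We claim that for almost all $\gamma\in N_2$ it is a
$*$-homomorphism into the bounded operators on $\ell^2(R_\gamma)$.

Otherwise one of the following fails for unboundedly many $\gamma$: boundedness
of the values, multiplicativity, preservation of adjoints, or homogeneity for
one fixed scalar. (The set of scalars is small.) By additivity we can scale the
witnesses to contractions, and then assemble them into members of $\cD_{N_2}$.
As $\Phi_*$ satisfies the corresponding identity modulo $\cK$, this contradicts
$(*)_3$.

Let $N'$ be the set of $\gamma\in N_2$ for which $\phi_\gamma$ is a
$*$-homomorphism. For $\gamma\in N'$ choose a unit vector $\zeta_\gamma$ in the
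range of the nonzero projection $\phi_\gamma(P_{\{\gamma\}})$. For
$\eta\in\ell^2(B_\gamma)$ let $y_\eta\in\cB_\gamma$ send $\be_\gamma$ to $\eta$
and the other basis vectors to $0$. Then
$v_\gamma\eta=\phi_\gamma(y_\eta)\zeta_\gamma$ defines an isometry from
$\ell^2(B_\gamma)$ into $\ell^2(R_\gamma)$, with
$\phi_\gamma(y)v_\gamma=v_\gamma y$ for all $y\in\cB_\gamma$. The $R_\gamma$
are disjoint, so by $(*)_3$ the operator $v=\sum_{\gamma\in N'}v_\gamma$ is as
required.
\end{proof}

\begin{conclusion}\label{blocks}
If $\Phi$ has a local lifting on some $N$, then for every club $C$ there is a
unitary $v_C\in\cQ$ with $\Phi(x)=v_Cxv_C^*$ for all $x\in\cD[C]$.
\end{conclusion}

\begin{proof}
Take $N'$ and $v$ from \ref{intertwine}. The sizes of the $B_\gamma$ tend to
$\kappa$. So there is an injection of $\kappa$ which sends different
$C$-intervals into different blocks $B_\gamma$ with $\gamma\in N'$. Let $w$ be
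the isometry it induces. Then $wxw^*\in\cD_{N'}$ for $x\in\cD[C]$. Compute in
$\cQ$ and put $v_C=\Phi(w^*)vw$. For $x\in\cD[C]$,
\[\Phi(x)v_C=\Phi(w^*)\Phi(wxw^*)vw=\Phi(w^*)vwx=v_Cx.\]
Also $v_C^*v_C=w^*v^*\Phi(ww^*)vw=w^*v^*vw=1$.

It follows that $v_Cv_C^*$ commutes with $\Phi(\cD[C])$. So
$a=\Phi^{-1}(1-v_Cv_C^*)$ commutes with every $P_X$. By \ref{basic}(3) it is
diagonal, hence in $\cD[C]$. Then $v_Ca=\Phi(a)v_C=0$, so $a=0$ and $v_C$ is
unitary.
\end{proof}

\subsection{Gluing the unitaries}
Let $\bbT$ be the unit circle. For $u:\kappa\to\bbT$ and $\alpha<\beta$ put
$\partial u(\alpha,\beta)=u(\alpha)\overline{u(\beta)}$. For a club $C$ let
$\langle C\rangle$ be the set of pairs $\alpha<\beta$ which lie in one
$C$-interval. A subset of $\langle C\rangle$ is small iff its first coordinates
are bounded.

\begin{definition}
A family of functions $u_C:\kappa\to\bbT$, indexed by all clubs, is
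\emph{coherent} if $\partial u_C=\partial u_{C'}$ almost everywhere on
$\langle C\rangle\cap\langle C'\rangle$, for all $C,C'$. A function
$y:[\kappa]^2\to\bbT$ \emph{fits} $C$ if $y=\partial u_C$ almost everywhere on
$\langle C\rangle$. The family is \emph{trivial} if some $\partial u$ fits
every club.
\end{definition}

\begin{claim}\label{glue}
1) A coherent family is trivial if there is a set of at most $\kappa$ functions
such that every club is fitted by one of them.

\noindent 2) If $\Phi$ has a local lifting and every coherent family is
trivial, then $\Phi$ is inner.
\end{claim}

\begin{proof}
1) Suppose that each $y$ in the set fails to fit some club $C_y$. Let $C$ be a
club almost contained in every $C_y$. Some $y$ fits $C$. Almost all of
$\langle C_y\rangle$ lies in $\langle C\rangle$, so by coherence $y$ fits
$C_y$, a contradiction. Hence a single $y$ fits every club.

There is $\ve$ such that $y(\alpha,\beta)y(\beta,\gamma)=y(\alpha,\gamma)$
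whenever $\ve\le\alpha<\beta<\gamma$. Otherwise we could choose $\kappa$
counterexamples, each above the previous ones, and a club with each of them
inside one interval. Then $y$ would not fit this club. Let
$u(\beta)=\overline{y(\ve,\beta)}$ for $\beta>\ve$, and $u(\beta)=1$ otherwise.
Then $\partial u(\alpha,\beta)=y(\alpha,\beta)$ for $\ve\le\alpha<\beta$, so
$\partial u$ fits every club.

2) Take the unitaries $v_C$ from \ref{blocks}, and let $v=v_\kappa$. Each
$v^*v_C$ commutes with every $P_X$. By \ref{basic}(3) it is represented by a
diagonal unitary, that is, by a function $u_C:\kappa\to\bbT$. For clubs $C,C'$
the element $u_C^*u_{C'}$ commutes modulo $\cK$ with $\cD[C\cup C']$. So it is
constant on almost every $(C\cup C')$-interval. Otherwise choose
$\alpha_i,\beta_i$ witnessing non-constancy in $\kappa$ different intervals,
and consider the partial isometry $\be_{\alpha_i}\mapsto\be_{\beta_i}$.

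Thus the family is coherent. Let $\partial u$ fit every club. For
$x\in\cD[C]$ we have $uxu^*=^*u_Cxu_C^*$, and so $\Phi(x)=vuxu^*v^*$. By
\ref{basic}(2), $\Phi$ is inner.
\end{proof}

\section{The automorphisms in the extension}

\begin{claim}\label{lifting}
$\bbP$ forces that every automorphism of $\cQ$ has a local lifting on some $N$.
\end{claim}

\begin{proof}
Let $\dot\Phi$ name an automorphism, let $\dot\Phi_*$ name a choice of
representatives, and let $q_0\in\bbP$. Take $M$ containing these objects, and
$J,\xi$ as in \ref{setting}.

For an infinite cardinal $\gamma<\kappa$, the subsets of $B_\gamma$ fall into
$2^\gamma$ classes modulo sets of size ${<}\gamma$. So in $V$ we can fix a map
$\tau_\gamma$ from $\cP(B_\gamma)$ onto the unit ball of $\cB_\gamma$ which is
constant on each class, and a right inverse $\nu_\gamma$. Consider the names
\[\dot T=\sum_\gamma\tau_\gamma(X_\xi\cap B_\gamma),\qquad
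\dot Y(\alpha)=\dot\Phi_*(\dot T)\be_\alpha.\]
Choose $q=(c,\dot p)\ge q_0$ which reads $\dot Y$, with $\xi\in u_p$. Let $C'$
be the set of limit points of $C^p_\xi$, and let $N=C^p_\xi\setminus C'$. So
$B=\bigcup_{\gamma\in N}B_\gamma$ in \ref{setting}. Since $q_0\le q\rest J$, it
suffices to find a local lifting on $N$ in $V[G]$, for $G$ containing
$q\rest J$.

Let $g=g^p_\xi(\bar X)$ and $Q=\Phi_*(P_B)$. Both have names in $M$. For
$x\in\cX_N$ put
\[t(x)=\bigcup_{\gamma\in N}\big(\nu_\gamma(x_\gamma)\oplus(g\cap B_\gamma)\big).\]
The following holds in every $\bbP$-extension.
\begin{enumerate}
\item[$(*)_1$] If $x\in\cX_N$ and $z^p_\xi(\bar X)\oplus t(x)\in\cJ(C')$, then
$QY(\alpha)=\Phi_*(x)\be_\alpha$ for almost all $\alpha$.
\end{enumerate}
[Why? For $\gamma\in N$, the block $B_\gamma$ lies below $\min C'$ or inside a
$C'$-interval which starts below $\gamma$. So $X_\xi\cap B_\gamma$ differs from
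$\nu_\gamma(x_\gamma)$ in fewer than $\gamma$ places. Hence $P_BT=x$, and
$Q\Phi_*(T)=^*\Phi_*(x)$.]

\begin{enumerate}
\item[$(*)_2$] For each $x\in\cX_N$, every box has a sub-box $(d,S)$ for which
there is $\ve$ with
\[Q\,\Theta_{d'}(\bar z\oplus t(x))(\alpha)=\Phi_*(x)\be_\alpha\]
whenever $\alpha\ge\ve$, $\bar z\in S$, and $d'\supseteq d$ settles $\alpha$.
\end{enumerate}
[Why? For $x\in M[G]$, take a name in $M$ which is forced to lie in $\cX_N$.
Use $(*)_1$ and \ref{transfer}, with $t=t(x)$ and
$R=\{(\alpha,\eta)\in\kappa\times\cH:Q\eta=\Phi_*(x)\be_\alpha\}$. By
\ref{theta}(3), all parameters of the statement lie in $M[G]$. So by
elementarity it holds for all $x$.]

We may assume that all values of $F$ lie in ${}^\kappa\cH$, so the left side in
$(*)_2$ is always defined. For a box $(d,S)$ and $\ve<\kappa$, let $Z(d,S,\ve)$
be the set of $x\in\cX_N$ such that, for every $\alpha\ge\ve$, this left side
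does not depend on the choice of $\bar z\in S$ and of $d'\supseteq d$ settling
$\alpha$. Non-membership is witnessed by a small set of coordinates of $x$, so
$Z(d,S,\ve)$ is closed. By $(*)_2$ these $\kappa$ sets cover $\cX_N$. Hence
some $Z(d,S,\ve)$ contains all $x$ which extend a certain initial segment $s$.

Fix $\bar z\in S$, and for each $\alpha$ fix $d_\alpha\supseteq d$ settling
$\alpha$. Let $x^s$ be $x$ with its initial segment replaced by $s$, and put
\[L(x)(\alpha)=Q\,\Theta_{d_\alpha}(\bar z\oplus t(x^s))(\alpha).\]
This map is local. Apply $(*)_2$ to $x^s$ and the box $(d,S)$. Since
$x^s\in Z(d,S,\ve)$, the value $L(x)(\alpha)$ for $\alpha\ge\ve$ can be
computed in the resulting sub-box. So for almost all $\alpha$ it equals
$\Phi_*(x^s)\be_\alpha$. Finally, $x^s=^*x$.
\end{proof}

\begin{claim}\label{coherent}
$\bbP$ forces that every coherent family is trivial.
\end{claim}

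\begin{proof}
Let $q_0\in\bbP$ and a name for a coherent family $\langle u_C\rangle$ be
given. Take $M$ containing both, and $J,\xi$ as in \ref{setting}. Let $\dot E$
name the closure of $\{\alpha:H(\xi,\alpha)=1\}$, which is a club. Identify
$[\kappa]^2$ with $\kappa$ by a bijection in $V$, and let
\[\dot Y(\alpha,\beta)=\begin{cases}
\partial u_{\dot E}(\alpha,\beta)&\text{if }(\alpha,\beta)\in\langle\dot E\rangle,\\
0&\text{otherwise.}\end{cases}\]
Choose $q=(c,\dot p)\ge q_0$ which reads $\dot Y$, with $\xi\in u_p$. Use
\ref{setting} with $C'=C^p_\xi$, and let $G$ contain $q\rest J$.

For each box $(d,S)$ define $y_{d,S}:[\kappa]^2\to\bbT$ as follows. Let
$y_{d,S}(\alpha,\beta)$ be some nonzero value
$\Theta_{d'}(\bar z)(\alpha,\beta)$ with $d'\supseteq d$ and $\bar z\in S$ if
there is one, and $1$ otherwise. By \ref{theta}(2) the nonzero values lie in
$\bbT$. By \ref{theta}(3) we can choose this family in $M[G]$.

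\begin{enumerate}
\item[$(*)$] For each box, a nonzero value exists whenever $\alpha$ is large
enough.
\end{enumerate}
[Why? Let $\alpha$ be above the domain of $d$ at $\xi$. Extend $d$ by zeros at
$\xi$, up to and including $\beta$. This forces
$(\alpha,\beta)\in\langle\dot E\rangle$. Extend further to settle
$(\alpha,\beta)$, and use \ref{theta}(2).]

Let $C\in M[G]$ be a club, with a name in $M$ which is forced to be a club. By
coherence it is forced that
\[Y(\alpha,\beta)\in\{0,\partial u_C(\alpha,\beta)\}\quad
\text{for almost all }(\alpha,\beta)\in\langle C\rangle.\]
Apply \ref{transfer} with $t=\emptyset$, and with the relation $R$ which
imposes this requirement on the pairs in $\langle C\rangle$ and none on the
other pairs. We get a box $(d,S)$ in which, for almost all pairs in
$\langle C\rangle$, every value of $\Theta$ is $0$ or
$\partial u_C(\alpha,\beta)$. By $(*)$, the function $y_{d,S}$ fits $C$.

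By elementarity, every club in $V[G]$ is fitted by some $y_{d,S}$. So the
family is trivial by \ref{glue}(1). As $q_0\le q\rest J$, this proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The forcing $\bbP$ has the stated closure and chain condition by
\ref{forcing}. It preserves cofinalities and forces $2^\kappa=\mu$ by
\ref{read}. Every automorphism of $\cQ_\kappa$ in the extension is inner by
\ref{lifting}, \ref{coherent} and \ref{glue}(2).
\end{proof}

\begin{conclusion}
1) Relative to the consistency of an inaccessible cardinal, it is independent
of ZFC whether $\cQ_\kappa$ has an outer automorphism for the first
inaccessible $\kappa$.

\noindent 2) Relative to the consistency of a supercompact cardinal, it is
consistent that $\kappa$ is supercompact and all automorphisms of $\cQ_\kappa$
are inner.
\end{conclusion}

\begin{proof}
1) Start from GCH. There are outer automorphisms by \cite{FMS}, and none after
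forcing with $\bbP$, which leaves $V_\kappa$ unchanged.

2) By Laver \cite{La} we can make the supercompactness of $\kappa$
indestructible under $({<}\kappa)$-directed closed forcing. Add a Cohen subset
of $\kappa^+$ to get $2^\kappa=\kappa^+$, and then force with $\bbP$.
\end{proof}

Our proof needs inaccessibility, since a round in \ref{seal} lists all states
of a window. It says nothing about successor cardinals.

\begin{question}
Is it consistent that all automorphisms of $\cQ_{\aleph_1}$ are inner?
\end{question}

\end{document}
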